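\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand\R{\mathbb R}
\newcommand\D{\mathcal D}
\newcommand\one{\mathbf 1}

\title{Denominator fans need not be polytopal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ceballos, Santos and Ziegler (2015) proved that the Hohlweg--Lange and the Santos families of associahedra share only the Chapoton--Fomin--Zelevinsky associahedron. We extend this theorem to all seeds of all cluster algebras of finite type, and classify denominator fans up to linear isomorphism.

They also asked whether every denominator fan of finite type is the normal fan of a polytope. The answer is no: all denominator fans of type $D_n$ are polytopal if and only if $n\le15$.

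Finally, the number of non-equivalent $n$-dimensional associahedra with normals in $\{0,\pm1\}^n$, of which exponentially many were known, is shown to be $3^{\Theta(n^3)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster complex of a cluster algebra of finite type generalizes the complex of non-crossing diagonals of a polygon. Each initial seed, with exchange matrix $B$, gives two realizations of it as a complete fan:
\begin{compactitem}[$\circ$]
\item the \emph{$g$-vector fan}. For acyclic seeds of type $A$ these are the normal fans of the Hohlweg--Lange associahedra \cite{HL}. Hohlweg, Pilaud and Stella \cite{HPS} proved that all $g$-vector fans of finite type are polytopal.
\item the \emph{denominator fan} $\D(B)$. In type $A$ these are the normal fans of the Santos associahedra \cite[Sec.~5]{CSZ}. For \emph{bipartite} $B$, where every vertex of the diagram is a source or a sink, $\D(B)$ is the normal fan of the Chapoton--Fomin--Zelevinsky polytope \cite{CFZ}.
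\end{compactitem}
The main theorem of Ceballos, Santos and Ziegler \cite[Thm.~1.1]{CSZ} says that, up to linear isomorphism of normal fans, the Hohlweg--Lange and Santos families meet only in the bipartite case. In Section~\ref{sec:both} we remove the restrictions to type $A$ and to acyclic $g$-vector fans.

\begin{theorem}\label{thm:both}
Let $B,B'$ be connected exchange matrices of finite type and rank at least $2$.
\begin{compactenum}[\rm(i)]
\item $\D(B)$ is linearly isomorphic to the $g$-vector fan of some seed if and only if $B$ is bipartite. So the Chapoton--Fomin--Zelevinsky fans are the only fans in both families.
\item $\D(B)$ and $\D(B')$ are linearly isomorphic if and only if the diagrams of $B$ and $B'$ are isomorphic, possibly after reversing all arrows.
\end{compactenum}
\end{theorem}

Part (ii) is the classification sought in \cite[Question~5.14]{CSZ}. Behind it lies a more basic problem \cite[Question~5.13]{CSZ}: is $\D(B)$ always a complete simplicial fan, and is it always polytopal? Manneville and Pilaud \cite{MP} proved both statements in types $B$ and $C$. The first one follows in general from a theorem of Fu and Geng \cite{FG}, as we recall in Section~\ref{sec:prelim}. Our main result is that the second one is false.

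\begin{theorem}\label{thm:D}
Let $n\ge4$. The denominator fans of all seeds of type $D_n$ are polytopal if and only if $n\le 15$.
\end{theorem}

Thus the two families differ in a way that is invisible in type $A$. The quiver of the counterexample in rank $16$ is an oriented $8$-cycle with an oriented triangle glued to each arrow. Four inequalities show that its fan is not polytopal (Section~\ref{sec:no}). Most of our work goes into the sharpness of the bound, where five cases are settled by explicit tables of heights. We do not decide polytopality in types $F_4$, $E_6$, $E_7$ and $E_8$.

In Section~\ref{sec:count} we return to type $A$. Both families studied in \cite{CSZ} consist of $n$-dimensional associahedra such that
\begin{compactenum}[(1)]
\item there are exactly $n$ pairs of parallel facets, and
\item in a basis of normals to these pairs, every facet has a normal in $\{0,\pm1\}^n$.
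\end{compactenum}
The larger family has about $2^{2n+1}/\sqrt{\pi n^5}$ members. The true number of such associahedra is much greater.

\begin{theorem}\label{thm:count}
Up to linear isomorphism of normal fans, the number of $n$-dimensional associahedra with properties {\rm(1)} and {\rm(2)} lies between $3^{n^3/6-O(n^2)}$ and $3^{n^3/2+O(n^2)}$.
\end{theorem}

\section{Two preliminaries}\label{sec:prelim}

\subsection{Denominator fans}
We follow the conventions of \cite{FZ2,FZ4}. The \emph{diagram} of $B$ has an arrow $i\to j$ of weight $|b_{ij}b_{ji}|$ when $b_{ij}>0$. The initial cluster variables have denominator vectors $-e_1,\dots,-e_n$, and mutation at $k$ replaces $d_k$ by
\begin{equation}\label{eq:rec}
-d_k+\max\Big(\sum_i[b_{ik}]_+d_i,\ \sum_i[-b_{ik}]_+d_i\Big),
\end{equation}
with the maximum taken coordinatewise. In finite type, non-initial denominator vectors are non-negative and non-zero \cite{CP}. The cones of $\D(B)$ are spanned by the denominator vectors of the subsets of clusters.

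Fu and Geng \cite[Thm.~1.1]{FG} proved that in finite type, for any initial seed, different cluster monomials have different denominator vectors (for type $D$ see also Yurikusa \cite{Y}). Applied to rational points, this says that the cones of $\D(B)$ are simplicial and meet in common faces. Each cone of codimension one lies in two maximal cones. Hence $\D(B)$ is a complete simplicial fan.

\subsection{Wall inequalities}
Two adjacent maximal cones of a complete simplicial fan give a linear dependence $av+a'v'=\sum c_iv_i$ with $a,a'>0$, where the $v_i$ generate the common wall. The fan is polytopal if and only if there are \emph{heights} $\omega$ on its generators that satisfy all the \emph{wall inequalities}
\[
a\,\omega(v)+a'\omega(v')>\sum c_i\,\omega(v_i);
\]
see \cite[Lem.~5.4]{CSZ}. Such heights extend to a \emph{support function} $\varphi$, which is linear on each cone and satisfies $\varphi(\sum z_i)\le\sum\varphi(z_i)$, with equality only if the $z_i$ lie in a common cone. Adding a linear function to $\omega$ does not affect the wall inequalities.

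\section{Denominator fans versus $g$-vector fans}\label{sec:both}

As in \cite{CSZ}, we look at opposite rays. The following lemma, a version of a result of Chang and Zhu \cite{CZ}, takes the place of the symmetries of the polygon.

\begin{lemma}\label{lem:iso}
An isomorphism between cluster complexes of connected finite type sends each seed to a seed with the same diagram, up to reversing all arrows.
\end{lemma}

\begin{proof}
We use two facts from \cite{FZ2}. The link of a cluster with its $i$th and $j$th variables removed is a $4$-, $5$-, $6$- or $8$-gon according as $|b_{ij}b_{ji}|$ is $0,1,2$ or $3$. Also, every triangle in a diagram of finite type is an oriented cycle. By the first fact, the complex determines the weights at every seed. By the second, edges $ik$ and $kj$ form an oriented path if and only if $i$ and $j$ are adjacent before or after mutation at $k$. So the complex determines the relative orientation of adjacent edges, and connectedness finishes the proof.
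\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Call a maximal cone \emph{cubical} if flipping any one of its rays produces the opposite ray. By \eqref{eq:rec} the negative orthant is cubical in $\D(B)$, and we claim that no other cone is. The only opposite rays of $\D(B)$ are the $\pm e_i$, so a cubical cone is an orthant. If it contains $e_i$, choose $j$ with $b_{ij}\neq0$. The cone itself or one of its neighbors contains both $e_i$ and $e_j$. This is impossible, since mutating at $i$ and then at $j$ gives the ray $|b_{ij}|e_i+e_j$.

(ii) By the claim, a linear isomorphism matches the initial seeds, so Lemma~\ref{lem:iso} applies. Conversely, if the diagrams agree up to reversal, then $B'=\pm SBS^{-1}$ for a positive diagonal matrix $S$ \cite[Lem.~8.3]{FZ2}. By \eqref{eq:rec}, $S$ maps each denominator vector for $B$ to a positive multiple of the corresponding one for $B'$.

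(i) A linear isomorphism onto a $g$-vector fan sends the negative orthant to a cubical cone. Let $(b^*_{ij})$ be the exchange matrix of that cone. Mutation at $k$ replaces $g_k$ by $-g_k+\sum_i[-\varepsilon_kb^*_{ik}]_+g_i$ for a sign $\varepsilon_k$ \cite[Prop.~1.3]{NZ}. This is opposite to $g_k$ only if $k$ is a source or a sink. So $(b^*_{ij})$ is bipartite, and by Lemma~\ref{lem:iso} so is $B$. The converse is known: the $g$-vector fan of a bipartite seed is a bipartite Cambrian fan, which is linearly isomorphic to the Chapoton--Fomin--Zelevinsky fan \cite[Thm.~9.1]{RS}.
\end{proof}

\section{Denominator fans of type $D$}

\subsection{The punctured polygon}
We use the model of Fomin, Shapiro and Thurston \cite{FST}. Label the vertices of a once-punctured $n$-gon by integers modulo $n$. Cluster variables correspond to \emph{arcs}: the \emph{chords} $(a,b)$ with $2\le b-a\le n-1$, which separate $a+1,\dots,b-1$ from the puncture, and two \emph{radii} at each vertex $x$, the plain one $R_x$ and the notched one $N_x$. The radii $R_x$ and $N_y$ are counted as crossing once if $x\ne y$; there are no other crossings between radii. Clusters are the maximal non-crossing sets of arcs, called triangulations.

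Fix a seed triangulation $T$, with denominator fan $\D(T)$. The denominator vector $d(X)$ of an arc $X\notin T$ lists its numbers of crossings with the arcs of $T$ \cite[Thm.~8.6]{FST}.

A \emph{gap} is a pair $(a,b)$ with $0<b-a\le n$, up to translation by $n$. It is a boundary \emph{edge}, a chord, or a \emph{loop} $(a,a+n)$. An edge stands for no arc, and a loop stands for the two arcs $R_a,N_a$. There are three kinds of flips. Each has two \emph{resolutions}, whose arcs belong to both triangulations:
\begin{compactenum}[(F1)]
\item $(a,c)\leftrightarrow(b,d)$ with $a<b<c<d\le a+n$; resolutions $\{(a,d),(b,c)\}$ and $\{(a,b),(c,d)\}$.
\item $P_x\leftrightarrow(a,b)$ with $a<x<b$ and $P\in\{R,N\}$; resolutions $\{P_a,(x,b)\}$ and $\{P_b,(a,x)\}$.
\item $R_x\leftrightarrow N_y$ with $x<y<x+n$; resolutions $\{(x,y)\}$ and $\{(y,x+n)\}$.
\end{compactenum}
A flip $X\leftrightarrow X'$ is \emph{proper} if $X,X'\notin T$. It is \emph{additive} if moreover $d(X)+d(X')$ is the sum of the denominator vectors of the non-initial arcs in one of its resolutions. The next lemma adapts the perturbation argument of \cite[Sec.~5.2]{CSZ}.

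\begin{lemma}\label{lem:weak}
Suppose that some heights satisfy the wall inequalities of all proper flips, at least weakly for the additive flips and strictly for the others. Then $\D(T)$ is polytopal.
\end{lemma}

\begin{proof}
Put $\rho(a,b)=\log(b-a)$ on chords and $\rho=\frac12\log n$ on radii. In each flip, $\rho(X)+\rho(X')$ exceeds the sum of $\rho$ over either resolution. Adding a small multiple of $\rho$ therefore makes all proper inequalities strict. An initial arc in the common wall of a flip has coefficient zero, since all the other arcs involved have the corresponding coordinate equal to zero. So the remaining inequalities hold once the initial arcs are given large heights.
\end{proof}

Call a vertex \emph{radial} if $T$ has a radius at it, and let $m$ be the number of radial vertices. If $m=1$ then $T$ contains both radii at that vertex. If $m\ge2$ we may assume by symmetry that its radii are plain. A \emph{pocket} is a gap between consecutive radial vertices that is not an edge. A \emph{hinge} is a radial vertex with pockets on both sides. The \emph{core} of $T$ is obtained by collapsing the interior vertices of each pocket to a single vertex, called a \emph{tip}. Theorem~\ref{thm:D} will follow from this more detailed statement.

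\begin{theorem}\label{thm:detail}
Let $T$ have $m$ radial vertices and $k$ hinges.
\begin{compactenum}[\rm(i)]
\item If $m=k=8$, or if $m\ge100$ and $k\ge5$, then $\D(T)$ is not polytopal.
\item If $m\le7$ or $k\le4$, then $\D(T)$ is polytopal. The same holds if $m=8$ and there are at most seven pockets, or if $m=9$ and there are exactly six pockets, all consecutive.
\end{compactenum}
\end{theorem}

In particular the bounds $m\le7$ and $k\le4$ are both best possible.

\subsection{Reduction to cores}

\begin{lemma}\label{lem:core}
$\D(T)$ is polytopal if and only if the fan of its core is. Deleting a tip from a core with $m\ge2$ preserves polytopality.
\end{lemma}

\begin{proof}
If we delete a vertex that is incident to no arc of $T$, every flip of the smaller polygon is a flip of the larger one, with the same linear dependence. This proves the second sentence and the ``only if'' part. (For $m=1$ the core is a punctured digon, whose fan consists of the four quadrants.)

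For the converse, let $\pi_0$ be the map that collapses to the core. It sends each arc to an edge, to a point, to an arc or to a loop. For each pocket $Q=(x,x')$ consider the polygon with vertices $x,\dots,x',\infty$, triangulated by $xx'$ and the chords of $T$ inside $Q$. Let $\pi_Q$ fix the chords inside $Q$, and send any other arc to the diagonals $y\infty$, one for each of its endpoints $y$ interior to $Q$.

On non-initial arcs, all these maps preserve compatibility. They also act on denominator vectors by linear maps $L_0$ and $L_Q$, namely by restricting coordinates. (For $m=1$, the coordinate of $xx'$ is the sum of the coordinates of the two radii of $T$.) The fan of each pocket is of type $A$, so it has a support function $\varphi_Q$ \cite[Thm.~5.2]{CSZ}. Let $\varphi_0$ be a support function for the core, and put
\[
\varphi=\varphi_0\circ L_0+\sum_Q\varphi_Q\circ L_Q .
\]
Each summand is convex, and linear on every cone spanned by compatible non-initial arcs. Hence the heights $\varphi(d(X))$ satisfy all proper wall inequalities weakly. Equality at a flip $X\leftrightarrow X'$ forces the images of $X$ and $X'$ to be compatible under $\pi_0$ and under every $\pi_Q$. By Lemma~\ref{lem:weak} it suffices to show that such a flip is additive.

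Since the images under $\pi_0$ do not cross, $\pi_0$ identifies two consecutive ones among the vertices listed in (F1), (F2) or (F3). These are an endpoint $y$ of $X$ and an endpoint $y'$ of $X'$, interior to the same pocket $Q$. If one of the two arcs stayed inside $Q$, the images under $\pi_Q$ would cross. So both leave $Q$, and exchanging their endpoints $y$ and $y'$ does not change the total number of crossings with any arc of $T$. In (F1) and (F2) this exchange produces a resolution. In (F3), say with $x<y$ in the same pocket, we have $d(R_x)+d(N_y)=d((y,x+n))$.
\end{proof}

\subsection{The wall inequalities of a core}
From now on $T$ is a core with $m\ge2$ and $n\ge3$. Each vertex $x$ indexes one arc of $T$, and hence a basis vector $e_x$: the radius $R_x$ if $x$ is radial, and the \emph{ear} $(x-1,x+1)$ if $x$ is a tip. Let $\one$ be the sum of the $e_x$ over the radial vertices. Then
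\[
d(N_x)=\one-e_x\quad(x\text{ radial}),\qquad d(N_x)=\one+e_x,\quad d(R_x)=e_x\quad(x\text{ a tip}).
\]
A \emph{tip edge} is an edge incident to a tip, and a \emph{radial loop} is a loop at a radial vertex. Let $V(G)$ be the sum of the denominator vectors of the non-initial arcs of a gap $G$. Unless $G$ is a tip edge,
\begin{equation}\label{eq:V}
V(G)=\sum_{x\text{ radial, strictly inside }G}e_x\ +\sum_{x\text{ a tip, end of }G}e_x ,
\end{equation}
where the two ends of a loop are counted separately. Let $\ell(G)$ be the number of terms in the first sum, and let $\delta(G)$ be $\ell(G)$ minus the number of terms in the second. For tip edges put $\ell=\delta=0$. We have $\delta\ge0$, except on the \emph{hinge gaps} $(x-1,x+1)$ around hinges $x$, where $\delta=-1$.

A non-empty set $J$ of vertices cuts the boundary into gaps. Put
\[
M_J=m-1-\sum_{G\text{ gap of }J}\delta(G),\qquad M(G)=m-1-\delta(G).
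\]
Thus $M(G)=M_J$ for the set $J$ of vertices not strictly inside $G$. The number $M_J+1$ counts the radial vertices of $J$ together with the terms of the second sums in \eqref{eq:V}. So $M_J\ge1$, unless $J$ is a single radial vertex, when $M_J=0$.

For $a<x<b\le a+n$ let $\Delta=\delta(a,b)-\delta(a,x)-\delta(x,b)$. This is $1$ for radial $x$ and $2$ for a tip $x$, minus the number of tip edges among $(a,x)$ and $(x,b)$. In particular $\Delta\ge0$, unless $(a,b)$ is a hinge gap, when $\Delta=-1$.

The vectors $d(N_x)$ form a basis, so we may assume that all notched radii have height zero. Let $K(G)$ be the sum of the heights of the non-initial arcs of $G$. Choosing heights then amounts to choosing a function $K$ on gaps that vanishes on edges, ears and radial loops. Define
\[
u_J=\frac1{M_J}\sum_{G\text{ gap of }J}K(G),\qquad E=K(a,b)-K(a,x)-K(x,b).
\]
If $a,x,b$ are consecutive in $J$ and $J'=J\setminus x$ has $M_{J'}\ge1$, then $M_J=M_{J'}+\Delta$ and
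\begin{equation}\label{eq:u}
(u_{J'}-u_J)M_{J'}=E+\Delta u_J,\qquad (u_{J'}-u_J)M_J=E+\Delta u_{J'} .
\end{equation}

\begin{lemma}\label{lem:walls}
The wall inequalities of the proper flips are the following.
\begin{compactenum}[\rm(W1)]
\item $K(a,c)+K(b,d)>K(a,d)+K(b,c)$, for $a<b<c<d\le a+n$ with $(b,c)$ not a tip edge.
\item $2K(a,b+1)+K(b,d)>K(a,b)+K(a,d)$, for a tip $b$ with $a+2\le b$ and $b+2\le d\le a+n$, and the mirror images of these.
\item $u_{J\setminus x}>u_J$, if $a,x,b$ are consecutive in $J$ and $(a,b)$ is neither an ear nor a radial loop.
\item $E+\Delta u_{\{x\}}>0$, if $x$ is a tip and $(a,b)$ is not an ear.
\end{compactenum}
The flip is additive in {\rm(W1)}, in {\rm(W3)} when $\Delta=0$, and in {\rm(W4)} when $\Delta=1$ and $(a,b)$ is a radial loop.
\end{lemma}

\begin{proof}
Consider a flip (F1). If $(b,c)$ is not a tip edge, then \eqref{eq:V} gives $V(a,c)+V(b,d)=V(a,d)+V(b,c)$. If $b$ is a tip and $c=b+1$, the last term must be replaced by $e_b$. Here $a\le b-2$, because $(a,c)$ is not an ear, and so $e_b=V(a,b)-V(a,c)$. This gives (W1) and (W2).

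Next we flip $N_x$ in a triangulation whose radii are the $N_y$ with $y\in J$, where $|J|\ge2$. The new arc is the chord $(a,b)$, or $R_a$ if $(a,b)$ is a loop. Modulo the vectors $d(N_y)$ with $y\in J$, we have $e_y\equiv\one$ for radial $y\in J$ and $e_y\equiv-\one$ for tips $y\in J$. Therefore
\[
\sum_{G\text{ gap of }J}V(G)\equiv-M_J\one,\qquad V(a,b)-V(a,x)-V(x,b)\equiv\Delta\one .
\]
The linear function that interpolates the heights on this triangulation thus has the value $-u_J$ at $\one$, and the value $K(a,x)+K(x,b)-\Delta u_J$ at $V(a,b)$. So the wall inequality is $E+\Delta u_J>0$, which is (W3) by \eqref{eq:u}. If $\Delta=0$, then $x$ is radial and, say, $b=x+1$ is a tip. The dependence is then $d(N_x)+V(a,b)=d(N_b)+V(a,x)$, which is additive.

Finally we flip $R_x$, for a tip $x$, in a triangulation whose radii are all plain. The new arc is $(a,b)$, or $N_a$ if $(a,b)$ is a loop. The dependence is $V(a,b)+\Delta\,d(R_x)=V(a,x)+V(x,b)$, and $R_x$ has height $K(x,x+n)=u_{\{x\}}$. This gives (W4) and the last additive case.
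\end{proof}

When $(a,b)$ is an ear we have $u_{J\setminus x}=u_J$. So (W3) says that $u_J$ decreases as $J$ grows, down to the value $0$ for the set of all vertices. By \eqref{eq:u}, for a hinge gap $G$ it says that
\begin{equation}\label{eq:hinge}
u_J<K(G)\qquad\text{whenever $G$ is a gap of $J$.}
\end{equation}
The counterexamples come from a conflict between these two statements. The first forces long chords to be high, and the second bounds their heights.

\subsection{Proof of Theorem~\ref{thm:detail}(i)}\label{sec:no}
By Lemma~\ref{lem:core} we may assume that $T$ is a core. Suppose that $K$ satisfies (W3). Then $K\ge0$, and $K>0$ on hinge gaps.

Let $m=k=8$, so that radial vertices and tips alternate around a $16$-gon. Averaging over rotations, we may assume that on gaps between two tips $K$ depends only on $\ell$. Call its values $\alpha_\ell$; then $\alpha_1>0$. Such a gap has $M=9-\ell$. Apply (W3) to the set of vertices not strictly inside it, together with one tip inside it:
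\[
\frac{\alpha_{i+j}}{9-i-j}>\frac{\alpha_i+\alpha_j}{11-i-j}.
\]
For $(i,j)=(1,1),(1,2),(2,2)$ this gives
\[
\alpha_2>\tfrac79\cdot2\alpha_1=\tfrac{14}9\alpha_1,\qquad
\alpha_3>\tfrac34(\alpha_1+\alpha_2)>\tfrac{23}{12}\alpha_1,\qquad
\alpha_4>\tfrac57\cdot2\alpha_2>\tfrac{20}9\alpha_1 .
\]
Now let $J$ consist of three tips whose gaps have $\ell=1,3,4$. Then $M_J=5$, and \eqref{eq:hinge} reads $\alpha_3+\alpha_4<4\alpha_1$. But $\frac{23}{12}+\frac{20}9=\frac{149}{36}>4$, a contradiction.

Let $m\ge100$ and $k\ge5$. Choose five hinges. Among their hinge gaps let $(a,b)$ have the least value $\kappa>0$ of $K$. Choose a radial vertex $x$, other than these five, such that $G_1=(b,x)$ and $G_2=(x,a+n)$ both have $\ell\le m/2+2$. This is possible since at least six radial vertices satisfy the bound. Then $M(G_i)\ge48$.

Suppose that $G_i$ contains $k_i$ of the chosen hinges, so that $k_1+k_2=4$. Start with the vertices not strictly inside $G_i$, and add the tips adjacent to these hinges. There are at most eight such tips, and each raises $M_J$ by at most $2$. Since $u_J$ does not increase,
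\[
K(G_i)\ge\frac{M(G_i)}{M(G_i)+16}\,k_i\kappa\ge\tfrac34k_i\kappa .
\]
The set $J=\{a,b,x\}$ has $M_J=4$, so $u_J\ge(\kappa+3\kappa)/4=\kappa$. This contradicts \eqref{eq:hinge}. \qed

\subsection{Proof of Theorem~\ref{thm:detail}(ii)}
We first replace the exponentially many conditions (W3) by local ones. Put $\psi(M)=M/(M+1)$, and let $s(G)$ be the number of hinges strictly inside $G$. We will use two observations.
\begin{compactitem}[$\circ$]
\item On gaps other than tip edges, each of $\ell$, $s$ and $M$ is the sum of a function of the left end and a function of the right end. As the gap grows, $\ell$ and $s$ do not decrease and $M$ does not increase. Hence $f(\ell)\psi(M)$ and $f(s)\psi(M)$ satisfy (W1) weakly for every concave non-decreasing $f\ge0$.
\item In (W2) with $d=b+2$, put $M=M(a,b)$. Then $2\le M\le m$ and $M(a,b+1)=M-1$. If $b+1$ is a hinge, then $M(a,b+2)=M-1$. If not, then $M(a,b+2)=M-2$ and $M(b,b+2)=m-1$.
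\end{compactitem}

\begin{lemma}\label{lem:suff}
Let $K\ge0$ vanish on edges, ears and radial loops, and take the same value $\kappa$ on all hinge gaps. Then $\D(T)$ is polytopal if the following conditions hold.
\begin{compactenum}[\rm(S1)]
\item {\rm(W1)} holds weakly for $a=b-1$ and $d=c+1$.
\item {\rm(W2)} and its mirror image hold weakly for $d=b+2$, and strictly if $b+1$ is a hinge.
\item $(M+\Delta)K(a,b)\ge M\,\big(K(a,x)+K(x,b)\big)$ whenever $\Delta\ge0$ and $M=M(a,b)\ge1$.
\item $K(G)<\kappa M(G)$ whenever some hinge gap shares no edge with $G$.
\end{compactenum}
\end{lemma}

\begin{proof}
The function $K_0=\ell\,\psi(M)$ satisfies (S1) and (S3). It satisfies (S3) strictly when $\Delta\ge1$, because then $(M+\Delta)\psi(M)\ge M$ while $\psi<1$. If $b+1$ is not a hinge, it satisfies (S2) strictly, since
\[
\ell\big(2\psi(M-1)-\psi(M)-\psi(M-2)\big)+\psi(m-1)-\psi(M-2)>0 .
\]
After adding a small multiple of $K_0$ to $K$, we may thus assume that (S2) is always strict and that (S3) is strict when $\Delta\ge1$.

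We verify the hypothesis of Lemma~\ref{lem:weak}. Sums of instances of (S1) give (W1) weakly. For $d>b+2$, we get (W2) by adding (S2) to the weak form of (W1) for $a<b<b+2<d$.

Consider (W3) with $\Delta\ge0$. Put $J'=J\setminus x$, $G=(a,b)$ and $u=K(G)/M(G)$. Then
\[
(u_{J'}-u)M_{J'}=\sum_{G'\ne G}\big(K(G')+u\,\delta(G')\big),
\]
where the sum is over the other gaps of $J'$. All its terms are non-negative; for a hinge gap $G'$ this is (S4). So $u_{J'}\ge u$, and $E+\Delta u_{J'}\ge E+\Delta u\ge0$ by (S3). The last inequality is strict when $\Delta\ge1$, and for $\Delta=0$ the flip is additive.

For $\Delta=-1$ we must prove \eqref{eq:hinge}. Let $G$ be a hinge gap of $J$, let $\overline G$ be the complementary gap, and put $F=K+\kappa\delta$. For gaps inside $\overline G$ we have
\[
F(a,b)-F(a,x)-F(x,b)=E+\Delta\kappa\ge0 .
\]
Indeed, this follows from (S3) and (S4) if $\Delta\ge0$, and it is an equality if $\Delta=-1$. Since $F(G)=0$, the sum of $F$ over the gaps of $J$ is at most $F(\overline G)=K(\overline G)+\kappa(m-3)$. As $M(\overline G)=2$, this is less than $\kappa(m-1)$ by (S4). That means $u_J<\kappa$.

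In (W4) we have $\Delta\ge1$. Put $J=\{a,x,b\}$, so that $u_{\{x\}}\ge u_J$ by what we have just proved. If $(a,b)$ is not a radial loop, then $E+\Delta u_J>0$ by (W3), and (W4) follows. If it is a radial loop, then $M_J=\Delta$ and $E+\Delta u_J=0$. So (W4) holds weakly, which suffices when $\Delta=1$. When $\Delta=2$ there is no tip edge among the gaps of $J$, so $u_{\{x\}}>u_J$ and (W4) is strict.
\end{proof}

By Lemma~\ref{lem:core}, it remains to find such a function $K$ for the cores below.

\subsubsection*{At most four hinges} This case includes $2\le m\le4$. Take
\[
K=f(s)\psi(M),\qquad f(0)=0,\qquad f(s)=s+\tfrac2m\quad(s\ge1),
\]
so that $\kappa=1+\frac1{m+1}$. Condition (S1) holds by the first observation. Condition (S2) follows from the concavity of $\psi$ if $b+1$ is not a hinge. If it is one, then $s=s(a,b)\le3$, and we need
\[
\kappa>\big(f(s+1)-f(s)\big)\psi(M-1)+\frac{f(s)}{M(M+1)} .
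\]
For $s=0$ this says $\psi(m)>\psi(M-1)$. For $s\ge1$ the right-hand side is at most $1+\frac1{3m}<\kappa$.

Condition (S3) is clear for $\Delta=0$. For $\Delta\ge1$ it suffices that $f(s_1+s_2)\ge\psi(m)\big(f(s_1)+f(s_2)\big)$. This is trivial if $s_1s_2=0$, and otherwise it says $s_1+s_2\ge2-\frac2m$. In (S4) we may assume $s\ge1$, and then $M\ge2$ and $s\le\min(3,m-1)$. So $K/M\le f(s)/3$. This is at most $1+\frac2{3m}<\kappa$ if $m\ge3$, and it equals $\frac23$ if $m=2$.

\subsubsection*{Five more cores}
Every remaining case arises, by deleting tips, from one of the cores with
\[
(m,k)=(5,5),\ (6,6),\ (7,7),\ (8,6),\ (9,5),
\]
where the pockets are consecutive. In the first three, let $K(G)$ be $\alpha_\ell$, $\beta_\ell$ or $\gamma_\ell$ from Table~\ref{tab:one}, according as two, one or none of the ends of $G$ are tips. These gaps have $M=m+1-\ell$, $m-\ell$ and $m-1-\ell$, respectively. As always, $K=0$ on edges, ears and radial loops.

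\begin{table}[ht]\footnotesize
\begin{tabular}{c|l|l|l}
$(m,k)$&$\alpha_1,\alpha_2,\dots$&$\beta_1,\beta_2,\dots$&$\gamma_1,\gamma_2,\dots$\\\hline
$(5,5)$&100 134 141 135 110&81 109 109 87&61 82 64\\
$(6,6)$&100 143 163 172 165 131&84 123 137 135 113&68 101 104 85\\
$(7,7)$&100 151 180 202 203 195 160&86 133 159 171 166 138&72 115 132 134 116\\
$(8,6)$&1000 1556 1917 2223 2316 2358&875 1407 1737 1976 2024 1992&750 1250 1522 1689 1667 1386\\
$(9,5)$&1000 1600 2023 2400 2588&889 1470 1867 2193 2329&778 1334 1685 1960 2007
\end{tabular}
\medskip
\caption{Heights for the five cores; $\kappa=\alpha_1$.}\label{tab:one}
\end{table}

The last two cores have $n=15$. Label them so that the tips are $1,3,\dots,2k+1$, and use Table~\ref{tab:one} for the gaps contained in $[0,2k+2]$. Any other gap covers some of the edges between $2k+2$ and $15$, preceded by $i$ tip edges and followed by $j$ tip edges. Give it the value $H(i,j)=H(j,i)$ from Table~\ref{tab:two}, where $H(i,j)=0$ for $i,j\le2$. Apart from radial loops there is one exception: for $m=9$ put $K(-1,13)=1200$.

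\begin{table}[ht]\footnotesize
\begin{tabular}{cc|rrrrrrrrrrr}
$m$&$i\backslash j$&3&4&5&6&7&8&9&10&11&12&13\\\hline
8&$0,1$&750&625&1250&1084&1538&1295&1684&1329&1661&1167&1411\\
&2&730&600&1154&963&1372&1069&1355&925&1185\\
&3&1355&1200&1726&1500&1866&1532&1818&1225&1469\\
&4&&1032&1524&1250&1575&1074&1301\\
&5&&&1993&1667&1992&1386&1613\\
&6&&&&1167&1411\\
&7&&&&&1638\\\hline
9&$0,1$&778&667&1334&1191&1699&1499&1956&1683&2015&1684\\
&2&712&584&1103&890&1245&870&1230\\
&3&1334&1167&1686&1409&1764&1232&1486\\
&4&&964&1425&1001&1267\\
&5&&&1870&1335&1601
\end{tabular}
\medskip
\caption{The values $H(i,j)$ for $i\le j$. Radial loops are omitted.}\label{tab:two}
\end{table}

Conditions (S1)--(S4) are now a finite list of inequalities among these integers, and they are verified by substitution. Within Table~\ref{tab:one}, conditions (S1) and (S2) read
\begin{gather*}
2\beta_\ell\ge\alpha_\ell+\gamma_\ell,\qquad
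\alpha_{\ell+1}+\gamma_\ell\ge\beta_\ell+\beta_{\ell+1},\qquad
2\beta_{\ell+1}\ge\gamma_\ell+\alpha_{\ell+2},\\
2\beta_\ell+\kappa>\alpha_\ell+\alpha_{\ell+1},\qquad 2\gamma_\ell+\kappa>\beta_\ell+\beta_{\ell+1}.
\end{gather*}
Within Table~\ref{tab:two}, (S1) says that $H(i+1,j)-H(i,j)$ does not increase with $j$, and (S2) says that $2H(i,j+1)+\kappa>H(i,j)+H(i,j+2)$ for odd $j$. Most entries are the least integers allowed by (S3), given the values on shorter gaps. For example, for $m=8$ the gap with $(i,j)=(5,7)$ has $M=2$, and cutting it at the vertex $0$ requires
\[
3H(5,7)=5976\ \ge\ 2\big(H(5,0)+\beta_3\big)=5974 .
\]
All entries are below $3\kappa$, so (S4) only matters for $M=2$. Its closest instances are $\alpha_6=195<200$ for $m=7$, $H(5,7)=1992<2000$ for $m=8$, and $H(1,9)=1956<2000$ for $m=9$. \qed

\subsection{Proof of Theorem~\ref{thm:D}}
For every $n\ge16$ there is a seed with $m=k=8$, and its fan is not polytopal.

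Let $n\le15$. By Theorem~\ref{thm:detail}(ii) we may assume that $m\ge8$ and $k\ge5$. The number $t$ of pockets satisfies $t\le15-m<m$. Hence $k\le t-1$, with equality only if the pockets are consecutive. So either $m=8$ and $t\le7$, or $m=9$ and there are six consecutive pockets. Both cases are covered by Theorem~\ref{thm:detail}(ii). \qed

\section{How many associahedra?}\label{sec:count}

Our lower bound alternates two familiar operations: the twisted suspension that builds Bott towers \cite{GK}, and the subdivision of edges, which builds the associahedron as a $2$-truncated cube \cite{BV}. The point is that the twist can be chosen freely on almost all diagonals.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A fan is determined by the vectors $v_{ij}\in\{0,\pm1\}^n$ assigned to the $n(n+3)/2$ diagonals of the $(n+3)$-gon. This gives the upper bound.

For the lower bound start with the segment. Suppose that we have a polytopal fan in $\R^n$ with properties (1) and (2), for the polygon with vertices $0,\dots,n+2$. Choose numbers $h_{ij}\in\{0,\pm1\}$ that vanish on the $n$ diagonals at the vertex $0$ and on the $2n$ diagonals with $v_{ij}=\pm e_r$, and are otherwise arbitrary. Add a vertex $p$ between $n+2$ and $0$, and define vectors in $\R^{n+1}$ by
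\[
v'_{ij}=(v_{ij},h_{ij}),\qquad v'_{0,n+2}=-e_{n+1},\qquad v'_{1p}=e_{n+1},\qquad v'_{kp}=(v_{0k},1)\quad(2\le k\le n+1).
\]
The lifted cones, joined with $\pm e_{n+1}$, form a complete fan. It is polytopal: if $\varphi$ is a support function of the old fan and $h$ is extended linearly on its cones, then $\varphi(x)+\varepsilon|t-h(x)|$ is a support function for small $\varepsilon>0$.

Now, for $k=n+1,n,\dots,2$ in this order, subdivide the cone spanned by $v'_{1p}$ and $v'_{0k}$ at their sum $v'_{kp}$. Stellar subdivisions preserve polytopality, and subdividing an edge of a flag complex gives a flag complex. Each step makes $1p$ non-adjacent to $0k$. The new vertex $kp$ becomes adjacent to $1p$, to the $k'p$ with $k'>k$, to the $0l$ with $l\le k$, and to those old diagonals away from $0$ that do not cross $0k$. At the end, two vertices are adjacent exactly when the diagonals do not cross, so we have the normal fan of an $(n+1)$-dimensional associahedron.

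Apart from $\pm e_{n+1}$, two opposite vectors must project to some pair $\pm e_r$. All vectors over $\pm e_r$ have last coordinate $0$ or $1$. So the only opposite pairs are $\pm e_1,\dots,\pm e_{n+1}$, and (1) and (2) persist.

This step has at least $3^{n(n-3)/2}$ choices, all of which can be read off from the final vectors. We thus obtain at least $3^{n^3/6-O(n^2)}$ different assignments in dimension $n$. A linear isomorphism between two of these fans permutes the coordinate axes. Its effect on rays with generators in $\{0,\pm1\}^n$ is therefore given by a signed permutation, and its effect on the diagonals by a symmetry of the polygon \cite[Lem.~2.2]{CSZ}. So each isomorphism class contains at most $2^nn!\,(2n+6)$ of our assignments, which does not affect the estimate.
\end{proof}

Three problems remain. The constant in the exponent of Theorem~\ref{thm:count} is only confined to $[\frac16,\frac12]$. Theorem~\ref{thm:detail} leaves finitely many cores undecided, all with $8\le m\le99$ and $k\ge5$; each is a linear program by Lemma~\ref{lem:walls}. The third problem is also a finite one.

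\begin{question}
Are all denominator fans of types $F_4$, $E_6$, $E_7$ and $E_8$ polytopal? If so, then $16$ is the least rank of a non-polytopal denominator fan of finite type.
\end{question}

\begin{thebibliography}{99}
\bibitem{BV} V.~M. Buchstaber and V.~D. Volodin, \emph{Combinatorial 2-truncated cubes and applications}, in: Associahedra, Tamari Lattices and Related Structures, Birkh\"auser, 2012.
\bibitem{CP} C. Ceballos and V. Pilaud, \emph{Denominator vectors and compatibility degrees in cluster algebras of finite type}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{CSZ} C. Ceballos, F. Santos and G.~M. Ziegler, \emph{Many non-equivalent realizations of the associahedron}, Combinatorica 35 (2015); arXiv:1109.5544.
\bibitem{CZ} W. Chang and B. Zhu, \emph{Cluster automorphism groups and automorphism groups of exchange graphs}, arXiv:1506.02029.
\bibitem{CFZ} F. Chapoton, S. Fomin and A. Zelevinsky, \emph{Polytopal realizations of generalized associahedra}, Canad. Math. Bull. 45 (2002).
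\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).
\bibitem{FZ2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003).
\bibitem{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).
\bibitem{FG} C. Fu and S. Geng, \emph{On denominator conjecture for cluster algebras of finite type}, arXiv:2409.10914.
\bibitem{GK} M. Grossberg and Y. Karshon, \emph{Bott towers, complete integrability, and the extended character of representations}, Duke Math. J. 76 (1994).
\bibitem{HL} C. Hohlweg and C. Lange, \emph{Realizations of the associahedron and cyclohedron}, Discrete Comput. Geom. 37 (2007).
\bibitem{HPS} C. Hohlweg, V. Pilaud and S. Stella, \emph{Polytopal realizations of finite type $g$-vector fans}, Adv. Math. 328 (2018).
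\bibitem{MP} T. Manneville and V. Pilaud, \emph{Compatibility fans for graphical nested complexes}, J. Combin. Theory Ser. A 150 (2017).
\bibitem{NZ} T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).
\bibitem{RS} N. Reading and D. Speyer, \emph{Cambrian fans}, J. Eur. Math. Soc. 11 (2009).
\bibitem{Y} T. Yurikusa, \emph{Dimension vectors of $\tau$-rigid modules and $f$-vectors of cluster monomials from triangulated surfaces}, arXiv:2410.00133.
\end{thebibliography}

\end{document}
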